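\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prb}[thm]{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

\begin{document}
\title[On refinable images of FANRs and ANRs]{On refinable images of compacta with the shape of a polyhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that refinable maps do not preserve fundamental absolute neighborhood retracts (FANRs), which settles a problem of Kato. There is a refinable map $r:X\to Y$ of finite-dimensional continua such that:
(i) $X$ has the shape of a finite polyhedron;
(ii) $Y$ is not an FANR;
(iii) $X$ and $Y$ are quasi-homeomorphic; and
(iv) $r$ induces an isomorphism of integral \v{C}ech cohomology.
We also obtain a partial positive answer to the corresponding problem of Heath and Rogers for ANRs. A refinable image of a finite-dimensional compact ANR is an ANR if the domain has dimension at most two, if it lies in $\R^3$, or if the nondegeneracy set is zero-dimensional.
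\end{abstract}
\maketitle

\section{Introduction}

By a classical theorem of Eilenberg \cite{E}, a surjection of a compact ANR with sufficiently small point inverses has a left homotopy inverse. It is natural to ask how much survives in a limit of such maps. Following Ford and Rogers \cite{FR}, a map $r:X\to Y$ of compacta is called {\it refinable} if, for every $\varepsilon>0$, it is $\varepsilon$-close to a surjective $\varepsilon$-map, that is, to a surjection whose point inverses have diameter less than $\varepsilon$.

Heath and Rogers asked whether a refinable image of a compact ANR must be an ANR (Problem 53 of the continuum theory list in \cite{P}). Ford and Kozlowski \cite{FK} proved this for finite-dimensional domains under additional hypotheses, for instance when all point inverses are approximately $1$-connected. Kato \cite{K1,K2} studied the shape-theoretic side of the question. He showed that a refinable map {\it onto} an FANR is a shape equivalence, and asked whether a refinable image {\it of} an FANR is again an FANR.

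We answer Kato's question in the negative, by a finite-dimensional continuum which even has the shape of a finite polyhedron (Theorem \ref{main}). The example is built from fibrewise one-point compactifications of bundles of punctured Moore spaces. It realizes geometrically a module over a group ring which is isomorphic to the sum of two copies of itself. Such a module arises when a subgroup is conjugate to one of its own subgroups of finite index, a mechanism familiar from Hecke algebras \cite{BC}. Related questions on polyhedra dominating themselves are discussed in \cite{Ko}.

We do not settle the problem of Heath and Rogers in general. We solve it for all ANRs of dimension at most two and for all ANRs in $\R^3$, with no assumption on the map. We also show that the hypothesis of Ford and Kozlowski need only be checked outside a zero-dimensional set (Theorem \ref{anr}).

\section{Preliminaries}

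All compacta are metrizable. For shape theory we refer to \cite{MS}. A compactum is an FANR if and only if it is shape dominated by a finite polyhedron. A map of compacta is a shape equivalence if and only if it induces a bijection of the sets $[\ ,Z]$ of homotopy classes for every finite polyhedron $Z$. Moreover,
\begin{equation}\label{cont}
[\varprojlim X_n,Z]=\varinjlim\,[X_n,Z].
\end{equation}
Hence, if all bonding maps of an inverse sequence of compacta are shape equivalences, so are the projections from its limit.

Fix a finite polyhedron $B$. A {\it space over $B$} is a locally compact separable metrizable space $W$ with a map $\pi:W\to B$. Let $W^+=W\cup\{\infty\}$ be the one-point compactification, and put
$$B[W]=(B\times\{\infty\})\cup\{(\pi(w),w): w\in W\}\subset B\times W^+.$$
This compactum is the disjoint union of a closed copy of $B$ and an open copy of $W$, and $\pi$ extends to a retraction $\rho:B[W]\to B$. Conversely, a compactum $X$ with a retraction onto $B$ is canonically $B[X\setminus B]$. For any metric on $B[W]$,
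\begin{equation}\label{small}
d(w,\pi(w))\to0\quad\hbox{as $w$ leaves the compact subsets of $W$.}
\end{equation}

A {\it $B$-map} $B[W]\to B[W']$ is a map which fixes $B$ and commutes with $\rho$. It induces a $B$-map $B[W\times\R]\to B[W'\times\R]$. A {\it $B$-equivalence} is a homotopy equivalence for which the map, its inverse and the homotopies consist of $B$-maps. An open subset $W'\subset W$ determines a surjective $B$-map $B[W]\to B[W']$, the {\it collapse}, equal to the identity on $W'$ and to $\pi$ on $W\setminus W'$. For a local system $\mathcal L$ on $B$ we have
$$\check H^*(B[W],B;\rho^*\mathcal L)=H^*_c(W;\pi^*\mathcal L).$$

\begin{lem}\label{shape}
Let $W$ be a finite-dimensional space over $B$. Let $C\subset W$ be a closed subset such that $H_c^*(C;\pi^*\mathcal L)=0$ for every local system $\mathcal L$ on $B$. Then, for $m\ge2$, the collapse
$$c:B[W\times\R^m]\to B[(W\setminus C)\times\R^m]$$
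is a shape equivalence.
\end{lem}

\begin{proof}
Let $Z$ be a finite polyhedron. Given $u:B\to Z$, denote by $F(W')$ the space of extensions of $u$ to $B[W']$, based at $u\rho$. By the homotopy extension theorem, restriction of maps into $Z$ to a closed subset is a Serre fibration. It therefore suffices to show that, for every $u$, the map
$$c^*:F((W\setminus C)\times\R^m)\to F(W\times\R^m)$$
is bijective on path components. This map is the inclusion of the fibre of the restriction
$$F(W\times\R^m)\to F(C\times\R^m)=\Omega^mF(C).$$
So it is enough to prove that $\pi_kF(C)=0$ for $k\ge2$.

An element of this group gives a map $B[C]\times S^k\cup B\times D^{k+1}\to Z$, which we must extend over $B[C]\times D^{k+1}$. Take a cofinal sequence of nerves $(K_j,K_j')$ of the pair $(B[C],B)$, of bounded dimension. Up to homotopy our map comes from $K_j\times S^k\cup K_j'\times D^{k+1}$ for some $j$. The remaining cells of $K_j\times D^{k+1}$ have dimension at least three, so obstruction theory with local coefficients applies. The successive obstructions lie in the groups $H^{q-k}(K_j,K_j';\pi_qZ)$, whose direct limit is $H_c^{q-k}(C;\pi^*u^*\pi_qZ)=0$. Each obstruction is thus killed by increasing $j$. Since the dimensions are bounded, finitely many steps give the extension.
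\end{proof}

\section{The construction of the example and the proof of the main theorem}

Let $\Lambda=\Z^2$ have basis $a,b$, and consider its double HNN extension
$$\Gamma=\langle \Lambda,s,t\mid sas^{-1}=b,\ sbs^{-1}=a,\ tat^{-1}=ab,\ tbt^{-1}=b^2\rangle .$$
It is the fundamental group of a finite graph of tori with injective edge homomorphisms, so it has a finite $3$-dimensional polyhedron $B$ as a classifying space. Define characters $\chi_1,\chi_2:\Lambda\to\{\pm1\}$ by
$$\chi_1(a)=\chi_2(b)=-1,\qquad \chi_1(b)=\chi_2(a)=1.$$
They have the same restriction $\chi'$ to the subgroup $\Lambda'=\langle ab,b^2\rangle$ of index two. Conjugation by $s$ carries the pair $(\Lambda,\chi_1)$ to $(\Lambda,\chi_2)$, and conjugation by $t$ carries it to $(\Lambda',\chi')$.

Embed $B$ in $\R^7$ and let $N$ be an open regular neighborhood, with its retraction onto $B$. The group $\Gamma$ acts freely on the contractible universal cover $\widetilde N$. Put $E=\widetilde N/\Lambda$ and $E'=\widetilde N/\Lambda'$. Our characters define line bundles
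$$L_i=\widetilde N\times_{\Lambda}\R_{\chi_i}\to E\quad(i=1,2),\qquad L'=\widetilde N\times_{\Lambda'}\R_{\chi'}\to E'.$$
Let $M=S^1\cup_3e^2$ be the mod $3$ Moore space, and let $M^\circ$ be $M$ with its base point removed. Set
$$W_i=L_i\times\R^2\times M^\circ,\qquad W'=L'\times\R^2\times M^\circ .$$
These are $12$-dimensional spaces over $B$, by projection through $E\to N\to B$. The deck transformations $s$ and $t$ give homeomorphisms over $B$
\begin{equation}\label{conj}
W_1\cong W_2,\qquad W_1\cong W'.
\end{equation}
We write $W=W_1$.

\begin{lem}\label{double}
There is a $B$-equivalence $\mu:B[W\sqcup W]\to B[W]$.
\end{lem}

\begin{proof}
We use the transfer of a double covering (cf. \cite{KP}). The covering $E'\to E$ is induced from the double covering of the circle by a map $E\to S^1$ sending both $a$ and $b$ to the generator. Hence there is a map $\omega$ from $E'$ to the unit circle of $\R^2$ which takes opposite values at the two points of each fibre. We regard $\omega$ also as a function on $L'$. Let $p_i:L'\to L_i$ be the natural double coverings. The formula
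$$(\ell,v,x)\mapsto\Big(p_i(\ell),\ \omega(\ell)+\frac{v}{1+|v|},\ x\Big)$$
defines open embeddings $W'\to W_i$ over $E$.

Compactify every fibre of the bundles $W_1\sqcup W_2\to E$ and $W'\to E$ by one point. We obtain two locally trivial pointed bundles over $E$, each with fibre $\Sigma^3M\vee\Sigma^3M$. Collapsing the complements of the two embeddings gives a fibrewise pointed map from the first bundle to the second.

The only nonzero reduced homology group of the fibre is $H_4=(\Z/3)^2$. If $x\in\widetilde N$, then the two points of $E'$ above the image of $x$ in $E$ are represented by $x$ and $ax$. In $L_i$ we have $[ax,v]=[x,\chi_i(a)v]$. Our map therefore acts on $H_4$ by the matrix
$$\begin{pmatrix}1&1\\ \chi_1(a)&\chi_2(a)\end{pmatrix}=\begin{pmatrix}1&1\\-1&1\end{pmatrix},$$
which is invertible modulo $3$. The fibres are simply connected finite complexes, so the map is a pointed homotopy equivalence on each fibre. By the pointed form of Dold's theorem (cf. \cite{CJ}), it is a fibrewise pointed homotopy equivalence over the manifold $E$.

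Maps and homotopies over $E$ between bundles with compact fibres are proper. Our map, its inverse and the homotopies consequently pass to $(W_1\sqcup W_2)^+$ and $(W')^+$. They give a $B$-equivalence $B[W_1\sqcup W_2]\to B[W']$, and it remains to apply (\ref{conj}).
\end{proof}

Consider now the inverse sequence
$$B[W]\longleftarrow B[\{0,1\}\times W]\longleftarrow B[\{0,1\}^2\times W]\longleftarrow\cdots,$$
in which, for each binary word $\alpha$, the copies of $W$ indexed by $\alpha0$ and $\alpha1$ are sent by $\mu$ to the copy of $B[W]$ indexed by $\alpha$. All bonding maps are $B$-equivalences. The limit retracts onto $B$, so it has the form $B[V]$, where $\dim V\le12$.

Omit the first term and separate the words by their first letter. The sequence then becomes the union of two copies of itself which meet exactly in $B$. Therefore
\begin{equation}\label{self}
V\cong V\sqcup V\quad\hbox{over }B.
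\end{equation}
Using (\ref{self}) repeatedly, choose decompositions into open and closed subsets
$$V=V_1\sqcup T_1,\qquad T_n=V_{n+1}\sqcup T_{n+1}\quad(n\ge1),$$
where every $V_n$ and every $T_n$ is homeomorphic to $V$ over $B$. The set $V_\infty=\bigcup_nV_n$ is open in $V$. Define
$$X=B[V\times\R],\qquad Y=B[V_\infty\times\R],$$
and let $r:X\to Y$ be the collapse. The closure of each line $\{v\}\times\R$ meets $B$, so $X$ and $Y$ are continua. Their dimension is at most $13$.

\begin{thm}\label{main}
The map $r:X\to Y$ is refinable, and:

(i) $X$ has the shape of a finite polyhedron, and in particular is an FANR;

(ii) $Y$ is not an FANR;

(iii) $X$ and $Y$ are quasi-homeomorphic, i.e. each admits an $\varepsilon$-map onto the other for every $\varepsilon>0$; and

(iv) $r$ induces an isomorphism of integral \v{C}ech cohomology.
\end{thm}

\begin{proof}
The set $R_n=\R\setminus\{n,n+1,n+2,\dots\}$ is a disjoint union of infinitely many open intervals. Hence there is a homeomorphism over $B$
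$$T_n\times R_n\cong\bigcup_{i>n}V_i\times\R .$$
Let $f_n:X\to Y$ be equal to this homeomorphism on $T_n\times R_n$, to the identity on $(V_1\cup\dots\cup V_n)\times\R$, and to $\rho$ elsewhere. It is a collapse followed by a homeomorphism, so it is a continuous surjection.

A nondegenerate point inverse of $f_n$ consists of a point of $B$ and some points of $V\times[n,\infty)$ lying above it. By (\ref{small}), the diameters of these sets tend uniformly to zero. Next, $f_n$ and $r$ agree outside $T_n\times\R$. For $x\in T_n\times\R$, both $f_n(x)$ and $r(x)$ lie above $\rho(x)$ and belong to $B\cup\bigcup_{i>n}V_i\times\R$. Applying (\ref{small}) in $Y$, we see that $f_n\to r$ uniformly. Thus $r$ is refinable.

Let $Y_n=B[(V_1\cup\dots\cup V_n)\times\R]$ and let $q_n:Y\to Y_n$ be the collapse. Then $Y=\varprojlim Y_n$, the point inverses of $q_n$ become uniformly small, and $Y_n\cong X$ by (\ref{self}). The maps $f_n$ and $q_n$ prove (iii).

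We turn to (i). The space $X$ is the inverse limit of the spaces $B[\{0,1\}^n\times W\times\R]$, and the bonding maps are homotopy equivalences. So the projection $X\to B[W\times\R]$ is a shape equivalence.

The orientable $7$-manifold $E$ is homotopy equivalent to a torus. By general position there is an embedded torus whose inclusion in $E$ is a homotopy equivalence. Let $D$ be its closed tubular neighborhood and $E_0$ the interior of $D$. By Poincar\'e duality, $H_c^*(E_0;\mathcal A)\to H_c^*(E;\mathcal A)$ is an isomorphism for every local system $\mathcal A$ on $E$. Hence $H_c^*(E\setminus E_0;\mathcal A)=0$.

Let $C$ be the part of the bundle $L_1\times M^\circ\to E$ which lies over $E\setminus E_0$. For a local system $\mathcal L$ on $B$, the compactly supported cohomology groups of the fibres of this bundle with coefficients in $\pi^*\mathcal L$ form local systems on $E$. The Leray spectral sequence gives $H_c^*(C;\pi^*\mathcal L)=0$. By Lemma \ref{shape} with $m=3$, the collapse
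$$B[W\times\R]\to P=B[(W|_{E_0})\times\R]$$
is a shape equivalence. The space $P$ is obtained by attaching a finite polyhedron to $B$ along a subpolyhedron. Namely, we attach a bundle over $D$ with fibre $\Sigma^4M$, along the union of its base section and its part over $\partial D$. So $P$ has the homotopy type of a finite polyhedron, which proves (i).

Suppose that (ii) is false. Then the identity shape morphism of $Y$ factors through a finite polyhedron. By (\ref{cont}) it equals $kq_n$ for some $n$ and some shape morphism $k:Y_n\to Y$. Identify $X$ with $B[V_{n+1}\times\R]$, and let $j:X\to Y$ and $q:Y\to X$ be the corresponding inclusion and collapse. In the shape category we have
$$\mathrm{id}_X=qj=qkq_nj .$$
But $q_nj$ is the retraction $\rho:X\to B$ followed by the inclusion of $B$. So $\rho$ has a left shape inverse, and being a retraction it is a shape equivalence. The shape equivalence $X\to P$ constructed above is a $B$-map. It follows that $\rho:P\to B$ is a homotopy equivalence, and the pair $(P,B)$ has trivial cohomology with all local coefficients.

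On the other hand, take the group ring $\Z\Gamma$ as coefficients. The fibre $\R^4\times M^\circ$ of $W\times\R\to E$ has dimension six, and its top compactly supported cohomology group is $\mathbb F_3\Gamma$. The top corner of the Leray spectral sequence and Poincar\'e duality give
$$H^{13}(P,B;\Z\Gamma)\cong H_c^7(E_0;\mathbb F_3\Gamma\otimes\chi_1)\cong H_0(\Lambda;\mathbb F_3\Gamma\otimes\chi_1).$$
This group is nonzero, because $\mathbb F_3\Gamma\otimes\chi_1$ is a nonzero free $\mathbb F_3\Lambda$-module. The contradiction proves (ii).

Finally, $\check H^*(X,B;\Z)$ is finitely generated by (i), and it is isomorphic to the sum of two copies of itself by (\ref{self}). So it vanishes, as does $\check H^*(Y,B;\Z)$, which is a direct sum of copies of it. This gives (iv).
\end{proof}

\section{Refinable maps on ANRs}

A compactum $A$ in an ANR is {\it approximately $1$-connected} if every neighborhood $O$ of $A$ contains a neighborhood whose loops are all contractible in $O$. In this section $r:X\to Y$ is a refinable map on a compact ANR, and $S$ is the set of those $y\in Y$ for which $r^{-1}(y)$ is not approximately $1$-connected. The theorem of Ford and Kozlowski \cite{FK} which we need says that $Y$ is an ANR if $\dim X<\infty$ and $S=\emptyset$.

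Since $Y$ is locally connected, $r$ is monotone \cite{FR}. Give $Y$ a metric in which all sufficiently small open balls $D(y,s)$ are connected. We use only such balls. Their preimages are path connected.

\begin{lem}\label{maps}
For every $\delta>0$ there are maps $g:Y\to X$ and $\sigma:X\to X$ with the following properties, where $\varphi=gr$. The maps $r\varphi$ and $r\sigma$ are $\delta$-close to $r$, and $\varphi\sigma$ is homotopic to the identity by a homotopy whose tracks have $r$-images of diameter less than $\delta$.
\end{lem}

\begin{proof}
Let $f$ be a surjection close to $r$ with sufficiently small point inverses. By \cite{E} there is $g:Y\to X$ such that $gf$ is as close to $\mathrm{id}_X$ as we wish. Then $rgf$ is close to $f$, and since $f$ is onto, $rg$ is close to $\mathrm{id}_Y$. Repeat the construction to obtain $g'$ with $rg'$ so close to $\mathrm{id}_Y$ that $grg'$ is close to $g$. Put $\sigma=g'f$. Then $r\sigma$ is close to $r$ and $\varphi\sigma$ is close to $\mathrm{id}_X$. As $X$ is an ANR, the required homotopy exists.
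\end{proof}

The next lemma is a local form of the familiar Noetherian argument for the Hopf property of linear groups.

\begin{lem}\label{linear}
Let $y\in Y$ and put $X_s=r^{-1}(D(y,s))$. Given a small $R>0$ and $n\ge1$, there is $\eta>0$ such that every homomorphism $\pi_1X_R\to GL_n(\C)$ is trivial on the loops in $X_\eta$.
\end{lem}

\begin{proof}
Choose a base point $x_0\in r^{-1}(y)$. Since $X$ is a compact ANR, the image of $\pi_1X_{R/3}$ in $\pi_1X_{R/2}$ lies in a finitely generated subgroup $\Pi$. For $R/2\le t\le R$, let $A^t$ be the $\C$-algebra of functions on $\mathrm{Hom}(\pi_1X_t,GL_n(\C))$ generated by the matrix entries of elements of $\Pi$. It is reduced and finitely generated. The natural maps $A^t\to A^{t'}$, $t<t'$, are onto, so by the Noetherian property one of them is an isomorphism. Fix such $t<t'$ and denote both algebras by $A$. For $s\le R/3$, let $A_s\subset A$ be generated by the entries of loops in $X_s$.

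Let $\mathfrak p_1,\dots,\mathfrak p_k$ be the minimal primes of $A$. For a subalgebra $A'$, record the transcendence degrees of the domains $A'/(\mathfrak p_i\cap A')$ and all inclusions among the ideals $\mathfrak p_i\cap A'$. These data are monotone in $A'$ and take finitely many values. They determine the number of minimal primes of $A'$ of each transcendence degree. We can therefore choose $s''<s<s'$ so that these numbers are the same for all algebras between $A_{s''}$ and $A_{s'}$.

Apply Lemma \ref{maps} with $\delta$ much smaller than $t'-t$, $s'-s$, $s-s''$ and $s''$. Join $x_0$ to $\varphi(x_0)$ and to $\sigma(x_0)$ in $X_{s''/2}$. Then $\varphi_*:\pi_1X_t\to\pi_1X_{t'}$ induces a homomorphism $\theta:A_s\to A_{s'}$, taking the entries of $\gamma$ to those of $\varphi_*\gamma$. On loops in $X_{s''}$, the composite $\varphi_*\sigma_*$ is conjugation by a loop in $X_{s''}$. Hence $\theta(A_s)\supset A_{s''}$.

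The preimages of the minimal primes of $\theta(A_s)$ are pairwise incomparable primes of $A_s$, with the same transcendence degrees. Passing to a strictly smaller prime raises the transcendence degree. By descending induction on this degree and by our choice of $s'',s,s'$, these preimages are exactly the minimal primes of $A_s$. Since $A_s$ is reduced, $\theta$ is injective.

The map $\varphi$ is constant on $r^{-1}(y)$, so $\varphi_*$ kills the loops in some $X_\eta\subset X_s$. By injectivity of $\theta$, the entries of these loops in $A$ are those of the identity matrix.
\end{proof}

We shall also use Dunwoody's theorem on tracks (\cite{D}, cf. \cite{BF}) in the following form. For a finitely presented group $G$ there is a number $c$ such that, for every simplicial $G$-tree $\mathcal T$ without inversions, there is a $G$-tree with at most $c$ orbits of edges whose vertex stabilizers fix vertices of $\mathcal T$. Call an endomorphism of $G$ {\it inner on} a subgroup if it agrees on this subgroup with an inner automorphism of $G$.

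\begin{lem}\label{tracks}
Let $Z$ be a compact connected ANR, let $G=\pi_1Z$, and let $A\subset Z$ be compact. Suppose that for every neighborhood $O$ of $A$ there is an epimorphism $\Phi:G\to G$ such that:

(1) $\Phi$ is inner on the image of $\pi_1C$, for every connected open $C\subset Z\setminus O$; and

(2) $\Phi$ kills all loops in some neighborhood of $A$.

\noindent Then all loops in some neighborhood of $A$ are contractible in $Z$.
\end{lem}

\begin{proof}
Let $c$ be Dunwoody's number for $G$. Applying the hypothesis to successively smaller neighborhoods, we find epimorphisms $\Phi_1,\dots,\Phi_{3c+2}$ and a continuous function $u:Z\to\R$ such that $\Phi_i$ satisfies (1) on the components of $\{u<4i\}$, and kills the loops in the set $\{u>4i+1\}$, which contains $A$.

Lift the open sets $\{j-1<u<j+1\}$, $j\in\Z$, to the universal cover of $Z$. Form a graph $\mathcal T$ with a vertex of {\it height} $j$ for each component of the $j$-th lifted set, and an edge for each component of the intersection of two consecutive lifted sets. Since the universal cover is simply connected, $\mathcal T$ is a $G$-tree. The map $\Phi_i$ is inner on the stabilizer of any subtree with heights at most $4i-1$. It is trivial on the stabilizer of any subtree with heights at least $4i+2$.

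Take the tree $\mathcal T'$ given by Dunwoody's theorem, and map it equivariantly to $\mathcal T$, sending vertices to vertices and edges to geodesics. List the height of the image of each vertex, and the least and greatest heights on the image of each edge. There are at most $3c+1$ numbers in this list, so one of the intervals $[4i-1,4i+2]$ contains none of them. Put $\Phi=\Phi_i$, and call a height {\it low} or {\it high} according as it lies below or above this interval.

The image of an edge of $\mathcal T'$ is entirely low, is entirely high, or contains both a low and a high vertex. In the last case $\Phi$ is both injective and trivial on the stabilizer of the edge, so that stabilizer is trivial. Collapse the edges of the first two kinds. The resulting tree $\mathcal T''$ has trivial edge stabilizers, and $\Phi$ is inner or trivial on each vertex stabilizer. Thus
$$G=G_1*\dots*G_k*\Delta*F,$$
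where $F$ is free of finite rank, $\Phi$ is inner on each $G_j$, and $\Delta$ is the free product of the high vertex groups, so that $\Phi(\Delta)=1$. Factoring out the normal closure of the groups $G_j$, we obtain an epimorphism $F\to\Delta*F$. By Grushko's theorem $\Delta=1$. Therefore $\Phi$ is inner on every vertex stabilizer, and $K=\ker\Phi$ acts freely on $\mathcal T''$.

Identify $G/K$ with $G$ by $\Phi$. The $G$-graphs $\mathcal T''/K$ and $\mathcal T''$ then have isomorphic $G$-sets of vertices and the same number $e$ of orbits of edges, all free. Since $\mathcal T''$ is a tree, the kernel of the augmentation on $0$-chains is isomorphic to $(\Z G)^e$. The boundary operator of the connected graph $\mathcal T''/K$ is thus an epimorphism $(\Z G)^e\to(\Z G)^e$. By Kaplansky's theorem \cite{Ka}, every such epimorphism is injective. So $\mathcal T''/K$ is a tree and $K=1$. The conclusion now follows from (2).
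\end{proof}

\begin{thm}\label{anr}
Let $r:X\to Y$ be a refinable map on a finite-dimensional compact ANR. Then $Y$ is an ANR in each of the following cases:

(i) $\dim S\le0$, in particular if the points of $Y$ with nondegenerate preimage form a zero-dimensional set;

(ii) $\dim X\le2$;

(iii) $X$ embeds in $\R^3$.
\end{thm}

\begin{proof}
In each case we show that $S=\emptyset$.

Suppose that $\dim S\le0$ and $y_0\in S$. Choose an open neighborhood $\Omega$ of $y_0$ such that every neighborhood of $r^{-1}(y_0)$ contains a loop essential in $r^{-1}(\Omega)$. The component of $y_0$ in $Y$ is nondegenerate, since otherwise refinability would make $r^{-1}(y_0)$ a point. So we may assume that $\Omega$ does not contain this component. There is a connected open set $U\ni y_0$ with $\overline U\subset\Omega$ and $\partial U\cap S=\emptyset$.

Let $Q$ be the Hilbert cube, and let $p:X\times Q\to Y$ be the projection followed by $r$. By Edwards' theorem, $X\times Q$ is a Hilbert cube manifold \cite{Ch}. Hence $p^{-1}(\overline U)$ has a compact connected ANR neighborhood $Z\subset p^{-1}(\Omega)$. Let $T$ consist of those $y\in\overline U$ for which every neighborhood of $p^{-1}(y)$ in $Z$ contains a loop essential in $Z$. Then $T$ is compact and $y_0\in T\subset S\cap U$. We shall reach a contradiction by verifying the hypothesis of Lemma \ref{tracks} for $A=p^{-1}(T)$.

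Let $J\subset U$ be an arbitrarily small closed neighborhood of $T$, and choose an open $U'$ with $J\subset U'$ and $\overline{U'}\subset U$. Its boundary is nonempty. By compactness there is $\kappa>0$ such that, for $y\in\overline U\setminus\mathrm{int}\,J$, the set $p^{-1}(D(y,\kappa))$ lies in $Z$ and all its loops are contractible in $Z$. We also require that $\kappa$ be less than the distances from $\partial U'$ to $J$ and from $\overline{U'}$ to $Y\setminus U$. If $p(x)\in\overline U\setminus\mathrm{int}\,J$ and $d(p(x),p(x'))<\kappa$, then the paths from $x$ to $x'$ in $p^{-1}(D(p(x),\kappa))$ determine a single homotopy class $[x,x']$ in $Z$. It varies continuously with the endpoints.

Take $\varphi$ and $\sigma$ from Lemma \ref{maps}, and use the same letters for their products with $\mathrm{id}_Q$. Choose $\delta<\kappa/3$ so small that $Z$ contains the preimage of the $3\delta$-neighborhood of $\overline U$. Let $\widetilde Z\to Z$ be the universal covering, regarded as a principal bundle with group $G=\pi_1Z$. The classes $[x,\varphi(x)]$ identify $\widetilde Z$ with $\varphi^*\widetilde Z$ over $p^{-1}(U\setminus J)$. Glue $\varphi^*\widetilde Z$ over $p^{-1}(U)$ to $\widetilde Z$ over $Z\setminus p^{-1}(J)$, and let $\Phi:G\to G$ be the monodromy of the resulting bundle.

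Condition (1) holds outside $p^{-1}(J)$ by construction. The zero-dimensional compactum $T$ has a neighborhood which is a finite disjoint union of arbitrarily small open sets. Since the first coordinate of $\varphi$ is $gp$, the map $\varphi$ is null-homotopic in $Z$ on the preimage of each of these sets. This gives (2).

To see that $\Phi$ is onto, take a loop $\gamma$ based over $\partial U'$. Cut it at points over $\partial U'$ into finitely many paths, each lying in $Z\setminus p^{-1}(J)$ or in $p^{-1}(\overline{U'})$. Replace each path $\alpha$ of the second kind, say from $x$ to $x'$, by
$$[x,\sigma x]\cdot\sigma\alpha\cdot[x',\sigma x']^{-1},$$
and call the new loop $\gamma'$. The two connecting paths avoid $p^{-1}(J)$, and $\sigma\alpha$ lies in $p^{-1}(U)$. So $\Phi(\gamma')$ is obtained by replacing $\sigma\alpha$ with
$$[\sigma x,\varphi\sigma x]\cdot\varphi\sigma\alpha\cdot[\sigma x',\varphi\sigma x']^{-1}.$$
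The two connecting paths near $x$ and the track at $x$ of the homotopy $\varphi\sigma\simeq\mathrm{id}$ can be taken to form a loop in $p^{-1}(D(p(x),\kappa))$, and similarly at $x'$. These loops are contractible in $Z$. Hence $\Phi(\gamma')=\gamma$ in $G$, which completes case (i).

Next, suppose that $\dim r^{-1}(y)\le1$. For every open neighborhood $O$ of $r^{-1}(y)$ there is $R$ such that the inclusion $X_R\to O$ factors up to homotopy through a finite graph. Finitely generated free groups embed in $GL_2(\C)$, so Lemma \ref{linear} gives $y\notin S$. By Sieklucki's theorem \cite{S}, an $n$-dimensional compact ANR contains at most countably many pairwise disjoint $n$-dimensional compacta. Thus $S$ is countable when $\dim X\le2$, and (ii) follows from (i).

Finally, let $X\subset\R^3$. A neighborhood retraction onto $X$ shows that, for small $R$, the inclusion $X_R\to O$ factors through a compact connected $3$-manifold in $\R^3$. The fundamental group of such a manifold is linear, by the work of Agol, Liu, Przytycki and Wise (see \cite{AFW}). Lemma \ref{linear} again gives $S=\emptyset$.
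\end{proof}

\section{Epilogue}

By Theorem \ref{anr}, a finite-dimensional counterexample to the problem of Heath and Rogers would have dimension at least three, and its set $S$ would have positive dimension. The first case which our arguments do not reach is the following.

\begin{prb}
Is every refinable image of a $3$-dimensional compact ANR an ANR?
\end{prb}

We have not tried to optimize either the dimension or the local structure of the continuum in Theorem \ref{main}.

\begin{prb}
What is the least dimension of an FANR having a refinable image which is not an FANR? Can such an FANR be chosen locally $n$-connected for a prescribed $n$?
\end{prb}

\end{document}
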